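# A Short Proof of the Maximal Leakage Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal leakage from $X$ to $Y$ measures how much an observation of $Y$ can help in guessing a randomized function of $X$. Issa, Wagner, and Kamath showed that it equals Sibson's mutual information of order infinity. A shorter proof is given here. The optimal function is obtained from one step of rejection sampling: $X$ is kept with probability inversely proportional to its prior, and is otherwise replaced by a dummy symbol. Applied to events, the same step proves the formula on general alphabets, without martingale convergence, Egorov's theorem, or a separate argument for the singular case. The assumption of a countably generated $\sigma$-algebra is not needed.

## I. Introduction

Which secret does an observation help the most to guess? Suppose that $X$ is the input of a side channel, such as a sequence of keystroke times, and that an adversary sees the output $Y$. The adversary wants to guess a randomized function $U$ of $X$, such as a password. The main theorem of Issa, Wagner, and Kamath [1, Theorem 1] says that, for the worst $U$, seeing $Y$ multiplies the probability of a correct guess by exactly

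$$\sum_y \max_{x:\,P_X(x)>0} P_{Y|X}(y|x).$$

They also extend the formula to general alphabets [1, Theorem 7].

That no $U$ does better takes one line to prove. If $X$ is uniform, then $U=X$ attains the bound. The work therefore lies in undoing the effect of a nonuniform prior.

### A. The Shattering Approach

The proof in [1] flattens the prior by cutting each symbol into pieces of probability $\min_x P_X(x)$, with a smaller piece left over when necessary. The variable $U$ names the piece, so it determines $X$. But the theorem does not require $U$ to determine $X$. It suffices to retain one equally likely piece of each symbol and to turn everything else into noise.

### B. Contributions

**A shorter proof for finite alphabets.** We construct an optimal $U$ from one biased coin toss and one uniform draw. Its optimality follows by cancelling $P_X(x)$ against $1/P_X(x)$. There are no pieces to count, no remainders, and no limits.

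**A direct proof for general alphabets.** The saving is larger here. The same construction bounds the mass of the least measure that dominates all the laws $\Pr(Y\in\cdot\mid X\in A)$. Both parts of [1, Theorem 7] follow from this one bound, and its countability hypothesis is never used.

No result about leakage is assumed. The general case uses only the Radon–Nikodym, Tonelli, and monotone class theorems.

### C. Related Work

The formulas are due to [1], and our upper bounds are the arguments given there. Our contribution is the proof of the lower bounds, whose ingredients have the following precedents.

Rejection sampling goes back to von Neumann [2]. The weight $1/P_X(x)$ is the one used by Alvim *et al.* [3] to maximize leakage over *gain functions*. Its version for events, $\mathbf 1_A/P_X(A)$, is used as a gain function by Saeidian *et al.* [4]. Equivalences between gain functions and guessing a correlated secret were proved by Bordenabe and Smith [5] and, for a single outcome $y$, by Saeidian *et al.* [6, Theorem 2], who use a generalized shattering channel. Our $U$ can be read as an explicit conversion of this kind for the reciprocal weight.

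Spreading unwanted probability over many symbols is also a known device. It appears in the proof of the conditional formula [1, Theorem 6], in [6], and in the work of Kurri, Kosut, and Sankar [7]. Finally, the construction of the least upper bound of a family of measures is classical [8, Ch. III]. We verify the properties of it that we need.

### D. Outline

Section II states and proves the formula for finite alphabets. Section III treats general alphabets, and Section IV concludes.

## II. Maximal Leakage

**Definition 1 (Maximal Leakage [1]).** For a pair $(X,Y)$ with law $P_{XY}$, let

$$\mathcal L(X\to Y)=\sup_{U-X-Y-\hat U}\ \log\frac{\Pr(U=\hat U)}{\max_u P_U(u)}. \tag{1}$$

The supremum runs over Markov chains in which $U$ and $\hat U$ share a finite alphabet of any size. Logarithms are natural, and we abbreviate $\mathcal L(X\to Y)$ to $\mathcal L$.

**Theorem 1 ([1, Theorem 1]).** *If $\mathcal X$ and $\mathcal Y$ are finite, then for every $P_{XY}$,*

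$$\mathcal L(X\to Y)=\log\sum_{y\in\mathcal Y}\ \max_{x:\,P_X(x)>0}P_{Y|X}(y|x). \tag{2}$$

*The supremum in (1) is attained by a $P_{U|X}$ that depends only on $P_X$.*

The right-hand side of (2) is Sibson's $I_\infty(X;Y)$. For the rest of this section we delete the symbols of probability zero from $\mathcal X$ and write $p^\star=\min_x P_X(x)$.

### A. Comparison with Existing Proofs

*1) Shattering.* The channel in [1], which is reused in [6], gives the symbol $x$ a total of $\lceil P_X(x)/p^\star\rceil$ pieces. It is defined by three cases involving floors and ceilings, and the leftover pieces must be carried through the computation of the joint laws.

*2) Equal splitting.* One can instead cut $x$ into $m_x$ equal pieces, as Kurri, Sankar, and Kosut do [9]. This channel is easier to write down. However, the masses $P_X(x)/m_x$ can be made equal only when $P_X$ is rational, so a general prior requires an approximation and a limit.

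In the proof below, the relevant masses are exactly equal for every prior.

### B. Proof of Theorem 1

Let $M=\sum_y\max_x P_{Y|X}(y|x)$. For a given $U$, the best guess succeeds with probability $\sum_y\max_u P_{UY}(u,y)$. The Markov chain $U-X-Y$ gives

$$P_{UY}(u,y)=\sum_x P_{UX}(u,x)P_{Y|X}(y|x)\le P_U(u)\max_xP_{Y|X}(y|x).$$

Maximizing over $u$ and summing over $y$ shows that the ratio in (1) is at most $M$.

To attain $M$, fix an integer $N\ge 1/p^\star$ and define $U$ as follows.

> Given $X=x$, set $U=x$ with probability $\dfrac{1}{NP_X(x)}$. Otherwise, draw $U$ uniformly from $N$ dummy symbols outside $\mathcal X$.

For $x\in\mathcal X$, the prior cancels:

$$P_U(x)=\frac1N,\qquad P_{UY}(x,y)=\frac{P_{Y|X}(y|x)}{N}. \tag{3}$$

Each dummy has probability at most $1/N$, so $\max_uP_U(u)=1/N$. By (3), guessing an $x$ that maximizes $P_{Y|X}(Y|x)$ succeeds with probability $M/N$. The ratio is $M$. $\blacksquare$

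**Example 1.** Let $P_X=(3/5,\,2/5)$, and let $P_{Y|X}$ be a binary symmetric channel with crossover probability $p\le 1/2$. With $N=3$, the two inputs are kept with probabilities $5/9$ and $5/6$. The best blind guess of $U$ succeeds with probability $1/3$, and the guess $\hat U=Y$ succeeds with probability $2(1-p)/3$. The ratio is $2(1-p)$, as in (2).

**Remark 1.** With fewer dummies, the construction gives a uniform $U$ on $\lceil 1/p^\star\rceil$ symbols. No $P_{U|X}$ that is optimal for every channel has a smaller alphabet. The Appendix proves both facts, which are not used elsewhere.

## III. Maximal Leakage: General Alphabets

Now let $\mathcal X$ and $\mathcal Y$ be arbitrary measurable spaces, and let $P_{XY}$ be a probability measure on the product $\sigma$-algebra. All sets below are measurable.

**Theorem 2 (cf. [1, Theorem 7]).**

1. *If $P_{XY}\ll P_X\times P_Y$, with density $f$, then*
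$$\mathcal L(X\to Y)=\log\int m\,dP_Y,\qquad\text{where } m(y)=\operatorname*{ess\,sup}_{x\sim P_X}f(x,y).$$
2. *Otherwise, $\mathcal L(X\to Y)=+\infty$.*

In [1], part 1 is proved for a countably generated $\sigma$-algebra on $\mathcal X$. That proof shatters a refining sequence of discretizations of $X$. It then passes to the limit using data processing, Lévy's martingale theorem, monotone convergence, and Egorov's theorem. Part 2 is proved separately, by comparison with the mutual information of discretizations. The level-set argument in [4] avoids martingales, but it concerns gain functions and one fixed outcome $y$, on which its level sets depend.

We instead apply the rejection step directly to events. For $A\subseteq\mathcal X$ with $P_X(A)>0$ and $B\subseteq\mathcal Y$, write

$$P(B|A)=\frac{P_{XY}(A\times B)}{P_X(A)}.$$

**Lemma 1.** *Let $B_1,\dots,B_k$ partition $\mathcal Y$, and let $A_1,\dots,A_k\subseteq\mathcal X$ have positive probability (they may overlap). Then*

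$$\sum_{i=1}^kP(B_i|A_i)\le e^{\mathcal L}.$$

*Proof:* Fix an integer $N\ge\sum_i1/P_X(A_i)$. Given $X=x$, set $U=i$ with probability $\mathbf 1\{x\in A_i\}/(NP_X(A_i))$. These probabilities sum to at most one. With the remaining probability, draw $U$ uniformly from $N$ dummy symbols. Then $\max_uP_U(u)=1/N$, and guessing $i$ when $Y\in B_i$ succeeds with probability $\frac1N\sum_iP(B_i|A_i)$. $\blacksquare$

### A. Proof of Theorem 2

Whenever $f$ exists, Tonelli's theorem gives two facts. First, $m$ is measurable, because $m(y)>t$ exactly when $P_X\{x:f(x,y)>t\}>0$. Second, a set in the product is null exactly when almost all of its sections are. Hence, for measurable $h:\mathcal Y\to[0,\infty]$,

$$f(x,y)\le h(y)\quad (P_X\times P_Y)\text{-a.e.}\qquad\Longleftrightarrow\qquad m\le h\quad P_Y\text{-a.e.} \tag{4}$$

**Upper bound.** Suppose that $f$ exists. Given a chain $U-X-Y-\hat U$, put $a_u(x)=\Pr(U=u|X=x)$ and $b_u(y)=\Pr(\hat U=u|Y=y)$. Then

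$$\begin{aligned}
\Pr(U=\hat U)&\overset{\text{(a)}}=\sum_u\iint a_u(x)\,b_u(y)\,f(x,y)\,P_X(dx)P_Y(dy)\\
&\overset{\text{(b)}}\le\sum_uP_U(u)\int b_u\,m\,dP_Y\\
&\overset{\text{(c)}}\le\max_uP_U(u)\int m\,dP_Y,
\end{aligned}$$

where (a) is the Markov property, (b) uses (4) with $h=m$, and (c) uses $\sum_ub_u=1$. Thus $e^{\mathcal L}\le\int m\,dP_Y$.

**Lower bound.** Both parts of the theorem now reduce to one claim: *if $\mathcal L<\infty$, then $f$ exists and $\int m\,dP_Y\le e^{\mathcal L}$.*

Assume $\mathcal L<\infty$. For $B\subseteq\mathcal Y$, define

$$\nu(B)=\sup\sum_{i}P(B_i|A_i), \tag{5}$$

where the supremum is over finite partitions $\{B_i\}$ of $B$, with empty cells allowed, and over sets $A_i$ of positive probability. Lemma 1 says that $\nu(\mathcal Y)\le e^{\mathcal L}$.

To see that $\nu$ is a measure, let $C$ be the disjoint union of $C_1,C_2,\dots$. Partitions of $C_1,\dots,C_r$, together with one cell for the rest of $C$, form a partition of $C$. So $\nu(C)\ge\sum_{n\le r}\nu(C_n)$ for every $r$. Conversely, every sum in the definition of $\nu(C)$ satisfies

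$$\sum_iP(B_i|A_i)=\sum_n\sum_iP(B_i\cap C_n|A_i)\le\sum_n\nu(C_n).$$

Thus $\nu$ is a finite measure. It vanishes on $P_Y$-null sets, so it has a density $h=d\nu/dP_Y$.

The one-cell partition in (5) gives

$$P_{XY}(A\times B)\le P_X(A)\,\nu(B),$$

and this also holds when $P_X(A)=0$. By addition, the inequality $P_{XY}\le P_X\times\nu$ holds on the algebra of finite disjoint unions of rectangles. Both measures are finite, so it is preserved under monotone limits of sets. The monotone class theorem therefore gives

$$P_{XY}(E)\le\iint_E h(y)\,P_X(dx)P_Y(dy)\qquad\text{for every }E\subseteq\mathcal X\times\mathcal Y.$$

Consequently $P_{XY}\ll P_X\times P_Y$, and its density satisfies $f(x,y)\le h(y)$ almost everywhere. By (4),

$$\int m\,dP_Y\le\int h\,dP_Y=\nu(\mathcal Y)\le e^{\mathcal L}.\qquad\blacksquare$$

## IV. Discussion

The construction explains why maximal leakage depends on the prior only through its null sets. Any finite collection of events of positive probability can be thinned to a common probability $1/N$. Rarer events require a larger $N$, but $N$ cancels from the ratio in (1).

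The measure $\nu$ is the general form of the column maximum in (2). Indeed, for finite alphabets, $\nu(\{y\})=\max_{x:P_X(x)>0}P_{Y|X}(y|x)$. Because $\nu$ is defined from events alone, it is available before any density is known to exist. This is why absolute continuity and the integral formula come out of the same argument.

## Appendix: Proof of Remark 1

Let $N=\lceil1/p^\star\rceil$, so that $N\ge|\mathcal X|$, and use $N-|\mathcal X|$ dummies in Section II-B. The total probability of rejection is $1-|\mathcal X|/N$. If $N=|\mathcal X|$, rejection never occurs. Otherwise, each dummy has probability exactly $1/N$. In both cases $U$ is uniform on $N$ symbols. Equation (3) is unchanged, so $U$ is still optimal for every channel.

Conversely, suppose that $U$ is optimal for the channel $Y=X$. By Theorem 1,

$$\sum_x\max_uP_{UX}(u,x)=|\mathcal X|\max_uP_U(u).$$

Each term on the left is at most $\max_uP_U(u)$, so each term equals it. The term for a least likely $x$ is at most $p^\star$. Hence $\max_uP_U(u)\le p^\star$, and $U$ takes at least $\lceil1/p^\star\rceil$ values. $\blacksquare$
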